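\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\Dil}{\mathsf{Dil}}
\newcommand{\Clim}{\mathsf{Clim}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\CK}{\mathsf{CK}}
\newcommand{\RFN}[1]{#1\text{-}\mathsf{RFN}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\res}{{\upharpoonright}}

\title{The spectra of higher proof theory: Cases $\Pi^1_2$ and $\Sigma^1_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

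\begin{document}

\begin{abstract}
Aguilera and Pakhomov asked which ordinals are the $\Pi^1_2$-soundness
ordinals of r.e.\ extensions of $\ACA_0$, and conjectured that the nonzero
ones are the $\Sigma^1_1$-definable $\varepsilon$-numbers. We refute the
conjecture and solve the problem. For extensions of $\ACA_0$ the answer is in
terms of predilators, and for extensions of $\ATR_0$ it is also in terms of
definability in $L$. We determine the possible $\Sigma^1_2$-proof-theoretic
ordinals as well, and find one that is neither admissible nor a limit of
admissibles. This answers a question of Jeon. We also give negative answers to
his two questions about reflection ranks.
\end{abstract}

\maketitle

\section{Introduction}

Ordinal analysis measures theories by ordinals, and one wants to know which
values such a measurement can take. In the classical case the answer is short.
The proof-theoretic ordinals of $\Pi^1_1$-sound r.e.\ extensions of $\ACA_0$
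are the recursive $\varepsilon$-numbers. By a theorem of Walsh \cite{Walsh},
this scale orders theories in the same way as their $\Pi^1_1$-consequences do,
modulo true $\Sigma^1_1$-sentences.

At the next level of the analytical hierarchy, Girard's predilators take over
the role of linear orders. The \emph{climax} $\Clim(D)$ of a predilator $D$ is
the least ordinal $\alpha$ for which $D(\alpha)$ is ill-founded. If there is
no such ordinal, then $D$ is a \emph{dilator}, and we write $\Dil(D)$ and
$\Clim(D)=\infty$. Otherwise $D$ is a \emph{pseudodilator}. Aguilera and
Pakhomov \cite{AP} attached two ordinals to a theory at this level.

\begin{definition}
Let $T$ extend $\ACA_0$, and let $D$ range over recursive predilators. For
$\Pi^1_2$-unsound $T$ and for $\Sigma^1_2$-sound $T$ respectively, put
\begin{align*}
o^1_2(T)&=\min\{\Clim(D)\mid T\vdash\Dil(D)\},\\
s^1_2(T)&=\sup\{\Clim(D)\mid T\vdash\lnot\Dil(D)\}.
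\end{align*}
The \emph{$\Pi^1_2$-spectrum} and the \emph{$\Sigma^1_2$-spectrum} are the
sets of values of $o^1_2$ and $s^1_2$ on r.e.\ theories.
\end{definition}

The first ordinal locates the earliest $\Pi^1_2$-error of $T$. The second
measures its $\Sigma^1_2$-consequences: Jeon \cite{Jeon} proved that
$s^1_2(S)\le s^1_2(T)$ iff each $\Sigma^1_2$-theorem of $S$ follows from $T$
and a true $\Pi^1_2$-sentence. The subject of this paper is the following
problem, whose first half is the \emph{Spectrum Problem} of \cite{AP}.

\begin{question}
Which ordinals belong to the $\Pi^1_2$-spectrum, and which belong to the
$\Sigma^1_2$-spectrum?
\end{question}

\subsection{The $\Pi^1_2$-spectrum}
An ordinal $\alpha$ is \emph{$\Sigma^1_1$-definable} if it is the least
ordinal with $L_\alpha\vDash\phi$, for some parameter-free
$\Sigma^1_1$-sentence $\phi$. The value $0$ is taken by the
$\Pi^1_1$-unsound theories, and we disregard it. Two cases of the problem were
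settled in \cite{AP}.

\begin{theorem}[Aguilera--Pakhomov]\label{thm:AP}
A nonzero recursive ordinal is in the $\Pi^1_2$-spectrum iff it is an
$\varepsilon$-number. An admissible ordinal above $\omega$, or a limit of such
ordinals, is in the $\Pi^1_2$-spectrum iff it is $\Sigma^1_1$-definable.
\end{theorem}

This leaves the ordinals between consecutive admissibles above
$\omega_1^\CK$. The expected answer combined the two conditions.

\begin{conjecture}[The $\Pi^1_2$-spectrum conjecture \cite{APC}]
\label{conj}
The nonzero members of the $\Pi^1_2$-spectrum are the $\Sigma^1_1$-definable
$\varepsilon$-numbers.
\end{conjecture}

Aguilera and Pakhomov showed in \cite{APC} that a failure of the conjecture
implies the consistency of second-order arithmetic. We show that it does fail.
The missing condition concerns the stage at which smaller ordinals are seen
not to satisfy the definition of $\alpha$. Write $\beta^+$ for the least
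admissible ordinal above $\max(\beta,\omega)$.

\begin{definition}\label{def:cert}
An ordinal $\alpha$ is \emph{certified} if there is a parameter-free
$\Sigma_1$-formula $\theta(x)$ such that
\begin{enumerate}
\item[(i)] $L_{\alpha^+}\vDash\lnot\theta(\alpha)$,
\item[(ii)] $L_{\beta^+}\vDash\theta(\beta)$ for all $\beta<\alpha$, and
\item[(iii)] $L_\alpha\vDash\theta(\beta)$ for all $\beta<\alpha$.
\end{enumerate}
We call $\alpha$ \emph{narrow} if there is $k<\omega$ such that $L_\rho$ has
at most $k$ infinite cardinals for every limit $\rho<\alpha$.
\end{definition}

Conditions (i) and (ii) together amount to $\Sigma^1_1$-definability, so the
new condition is (iii). A \emph{$\Gamma$-number} is an ordinal $\alpha$ with
$\varphi_\alpha(0)=\alpha$.

\begin{theorem*}\leavevmode
\begin{enumerate}
\item (Theorem \ref{thm:first}) A nonzero ordinal $\alpha$ is in the
$\Pi^1_2$-spectrum iff it is an $\varepsilon$-number and some recursive
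predilator $D$ has $\Clim(D)=\alpha$ and $D(\beta)<\alpha$ for all
$\beta<\alpha$.
\item (Theorem \ref{thm:false}) The $\Pi^1_2$-spectrum conjecture is false,
even for $\Gamma$-numbers.
\item (Theorem \ref{thm:second}) An $\varepsilon$-number that is narrow or a
$\Gamma$-number is in the $\Pi^1_2$-spectrum iff it is certified. The nonzero
values of $o^1_2$ on r.e.\ extensions of $\ATR_0$ are exactly the certified
$\Gamma$-numbers.
\end{enumerate}
\end{theorem*}

Item (3) contains both parts of Theorem \ref{thm:AP}, and it covers the least
counterexample to the conjecture. If $0^\sharp$ exists, then its hypothesis on
the $\varepsilon$-number cannot be omitted (Theorem \ref{thm:sharp}).

\subsection{The $\Sigma^1_2$-spectrum}
The values of $s^1_2$ on extensions of $\Pi^1_1\text{-}\mathsf{CA}_0$ were
characterized in \cite{AP}. For sound r.e.\ extensions of $\ACA_0$, Jeon
\cite{Jeon} left open whether the value is always admissible or a limit of
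admissibles. The right condition turns out to be a parameter-free weakening of
this one.

\begin{definition}
An ordinal $\alpha>0$ is \emph{self-closed} if $D(\beta)<\alpha$ for every
$\beta<\alpha$ and every recursive predilator $D$ with $\Clim(D)\ge\alpha$.
\end{definition}

\begin{theorem*}\leavevmode
\begin{enumerate}
\item (Theorem \ref{thm:sigma}) An ordinal is in the $\Sigma^1_2$-spectrum iff
it is self-closed and is the strict supremum of the climaxes of a recursive
sequence of recursive pseudodilators.
\item (Theorem \ref{thm:nonadm}) There is a true, finitely axiomatized $T$
such that $s^1_2(T)$ is neither admissible nor a limit of admissibles.
\end{enumerate}
\end{theorem*}

\subsection{Reflection rank}
We write $T\vdash^{\Pi^1_2}\phi$ if $\phi$ follows from $T$ and a true
$\Pi^1_2$-sentence, and similarly for $\Sigma^1_2$. Jeon studied the relations
\begin{align*}
S\prec^{\Pi^1_2}_{\Sigma^1_2}T&\iff T\vdash^{\Pi^1_2}\RFN{\Sigma^1_2}(S),\\
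S\prec^{\Sigma^1_2}_{\Pi^1_2}T&\iff T\vdash^{\Sigma^1_2}\RFN{\Pi^1_2}(S)
\end{align*}
on $\Sigma^1_2$-sound and $\Pi^1_2$-sound r.e.\ theories respectively. He
proved that the first is well-founded on extensions of
$\Sigma^1_2\text{-}\mathsf{AC}_0$, and asked whether $\ACA_0$ suffices. He
proved that the second is well-founded on extensions of $\ACA_0$, and
conjectured that its rank orders theories as $|T|_{\Pi^1_2}(\delta^1_2)$ does.
Here $|T|_{\Pi^1_2}$ is the sum, in type $\omega$, of the recursive dilators
provable in $T$. Both questions have negative answers (Theorems \ref{thm:ill}
and \ref{thm:rank}).

\subsection*{The structure of the paper}
Section \ref{sec:prelim} collects background. Section \ref{sec:models}
constructs models of $\ACA_0$ in which all well-orders are short, and these
are our main tool. Sections \ref{sec:pi} and \ref{sec:sigma} treat the two
spectra, and Section \ref{sec:rank} treats reflection. Section \ref{sec:end}
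lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Predilators}
We treat predilators as denotation systems, as in \cite{Girard,Jeon}. The
linear order $D(X)$ is uniformly recursive in $D$ and $X$, and an embedding
$X\to Y$ induces an embedding $D(X)\to D(Y)$. The sentence $\Dil(D)$ includes
the arithmetical assertion that $D$ is a predilator. Recursive predilators are
closed under sums and composition, and $\ACA_0$ proves that these operations
preserve dilators. Every $\Pi^1_2$-sentence is equivalent over $\ACA_0$ to
$\Dil(D)$ for some recursive predilator $D$ \cite{Catlow}.

For a linear order $A$, the notation $A<\alpha$ means that $A$ is a well-order
of type less than $\alpha$. We say that $\alpha$ is \emph{closed under $D$} if
$D(\beta)<\alpha$ for all $\beta<\alpha$.

The usual notation systems $\omega^X$, $\varepsilon_X$ and $\varphi_{1+X}(0)$
are recursive dilators, provably in $\ACA_0$, $\ACA_0^+$ and $\ATR_0$
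respectively. By a theorem of H.~Friedman, the last of these three statements
implies $\ATR_0$ over $\ACA_0$; see \cite{MM}. A nonzero ordinal is an
$\varepsilon$-number iff it is closed under $\omega^{X+1}$. It is a
$\Gamma$-number iff it is also closed under $\varphi_{1+X}(0)$.

We use the following standard form of Girard's completeness theorem.

\begin{lemma}\label{lem:Dphi}
For each $\Sigma^1_1$-formula $\phi(Y)$ we can effectively find a recursive
predilator $D_\phi$ such that, provably in $\ACA_0$, $D_\phi$ is a predilator
and the following holds for each well-order $X$: the order $D_\phi(X)$ is
ill-founded iff some linear order satisfying $\phi$ embeds into $X$. If $\phi$
has a real parameter, then $D_\phi$ is recursive in that parameter.
\end{lemma}

\begin{proof}
Put ``$Y$ is a linear order and $\phi(Y)$'' in Kleene normal form. Consider
the tree on $2\times\omega\times(1+X)$ whose nodes are initial pieces of $Y$,
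of a witness for the normal form, and of an embedding of $Y$ into $X$. Order
the alphabet lexicographically, and let $D_\phi(X)$ be the Kleene--Brouwer
order of the tree. Membership and comparison depend only on the numerical
entries and the relative order of the entries from $X$. Raising the entries
from $X$ raises the node. So $D_\phi$ is a predilator. As the alphabet is
well-ordered, $D_\phi(X)$ is ill-founded iff the tree has a path.
\end{proof}

Thus $\Clim(D_\phi)$ is the least type of a well-order satisfying $\phi$. We
also need two results of Jeon.

\begin{proposition}[\cite{Jeon}]\label{prop:Jeon}
Let $T$ extend $\ACA_0$.
\begin{enumerate}
\item If $T$ is $\Sigma^1_2$-sound and $D$ is a recursive predilator, then
$T\vdash^{\Pi^1_2}\lnot\Dil(D)$ iff $\Clim(D)<s^1_2(T)$.
\item $\ACA_0$ proves that if $\tau$ is a true $\Pi^1_2$-sentence, then
$\RFN{\Sigma^1_2}(T)$ implies $\RFN{\Sigma^1_2}(T+\tau)$.
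\end{enumerate}
\end{proposition}

\subsection{Admissible ordinals}
Our $\KP$ includes Infinity and full Foundation, so admissible ordinals exceed
$\omega$. Countable models are coded together with their satisfaction
relations. We use the following facts from \cite{Barwise,Devlin} freely.
\begin{itemize}
\item The relation $y=L_\xi$ is uniformly $\Sigma_1$ over limit levels above
$\omega$. If $\xi<\rho$ are limits, then $L_\rho$ contains a map from $\xi$
onto $L_\xi$.
\item If $\mu$ is an uncountable cardinal of a limit level $L_\rho$, then
$L_\mu\prec_{\Sigma_1}L_\rho$, and $L_\mu$ is admissible and contains the
reals of $L_\rho$.
\item An admissible set contains the collapsing map of each well-order in it.
\item (Ville's lemma) If an $\omega$-model of $\KP+(V=L)$ has an ordinal of
type $\alpha$, then it has an initial segment isomorphic to $L_{\alpha^+}$.
\end{itemize}

\begin{lemma}\label{lem:collapse}
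If $\delta$ is a limit and $W\in L_\delta$ is a well-order of type
$\gamma\le\delta$, then the collapsing map of $W$ is in
$L_{\delta+\gamma+1}$.
\end{lemma}

\begin{proof}
Its restriction $f_\xi$ to the first $\xi$ points is a subset of $L_\delta$.
We show $f_\xi\in L_{\delta+\xi+1}$ by induction. At a successor we add one
pair. At a limit, $f_\xi$ is the union of all isomorphisms in $L_{\delta+\xi}$
from an initial segment of $W$ onto an ordinal below $\xi$.
\end{proof}

The next proposition is essentially known; compare \cite{Ressayre,AP}. It
characterizes the climaxes of recursive pseudodilators, as requested in
\cite{Jeon}.

\begin{proposition}\label{prop:climax}
For infinite $\alpha$, the following are equivalent, and they imply that
$\alpha$ is countable.
\begin{enumerate}
\item $\alpha$ is $\Sigma^1_1$-definable.
\item $\alpha$ is the climax of a recursive pseudodilator.
\item Some $\Sigma_1$-formula $\theta$ satisfies (i) and (ii) of Definition
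\ref{def:cert}.
\end{enumerate}
If in (3) we have $L_{\beta^+}\vDash\theta(\beta)$ for all $\beta\ne\alpha$,
then some $\Sigma^1_1$-sentence holds in $L_\beta$ exactly when
$\beta=\alpha$.
\end{proposition}

\begin{proof}
Suppose $\psi$ witnesses (1). Collapsing a countable elementary submodel of
$L_{\alpha^+}$, expanded by $\alpha$ and witnesses for $\psi$, shows that
$\alpha$ is countable. Let $\phi(Y)$ say that $Y$ is isomorphic to an ordinal
$a$ of a countable $\omega$-model $M$ of $\KP+(V=L)$, and that some predicates
on $L^M_a$ witness $\psi$. Then $\Clim(D_\phi)=\alpha$.

Given $D$ as in (2), let $\theta(x)$ say that some limit level containing
$D(x)$ contains an isomorphism of $D(x)$ with an ordinal. This gives (3).

Assume (3). By Ville's lemma, an infinite $\beta$ has
$L_{\beta^+}\vDash\lnot\theta(\beta)$ iff some model of $\KP+(V=L)$ with
universe $L_\beta$ has an ordinal $a$ of type $\beta$ and satisfies
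$\lnot\theta(a)$. This is expressed over $L_\beta$ by one
$\Sigma^1_1$-sentence, which fails for finite $\beta$. Both (1) and the last
assertion follow.
\end{proof}

\section{Models with short well-orders}\label{sec:models}

We need an ordinal analysis of $\ACA_0+\Dil(D)$ that works for every $D$, even
when $\Dil(D)$ is false. Analyses of well-ordering principles in related
settings appear in \cite{Arai,PW23,BCDF}. We use existentially closed models,
a familiar method for conservation results \cite{Avigad}, together with a
Kunen--Martin style tree.

Let $\alpha$ be an $\varepsilon$-number and $Z$ a real. The theory
$B_\alpha(Z)$ has a constant for $Z$. It consists of $\ACA_0$, all true
$\Sigma^1_1$-sentences about $Z$, and the sentences $\WO(A)$ for $Z$-recursive
$A<\alpha$.

\begin{proposition}[Gentzen]\label{prop:Gentzen}
If $A$ is a $Z$-recursive linear order and $B_\alpha(Z)\vdash\WO(A)$, then
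$A<\alpha$.
\end{proposition}

\begin{proof}
This is the classical analysis of arithmetic relative to an oracle; see
\cite{Pohlers}. Join to $Z$ witnesses for the finitely many
$\Sigma^1_1$-axioms used. The definable sets of a first-order model form a
model of $\ACA_0$. Hence transfinite induction along $A$ for a free predicate
follows in first-order arithmetic from true arithmetical sentences about $Z$
and instances of transfinite induction along orders of type below $\alpha$.
It therefore has an $\omega$-derivation from the diagram of $Z$ with finite
cut rank and height below $\alpha$. Cut elimination gives a cut-free
derivation of some height $\gamma<\alpha$. By the boundedness theorem, the
type of $A$ is at most $2^\gamma<\alpha$.
\end{proof}

\begin{definition}
An \emph{$(\alpha,Z)$-model} is a model $\calM$ of $B_\alpha(Z)$ such that
whenever $\calM\vDash\WO(X)$, there is a $Z$-recursive $K<\alpha$ for which
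$\calM$ contains an embedding of $X$ into $K$.
\end{definition}

Here $K$ has a standard index, and $K<\alpha$ refers to its true order type.
The natural numbers of $\calM$ may be nonstandard.

\begin{theorem}\label{thm:model}
Let $A$ be a $Z$-recursive linear order. Then $A<\alpha$ iff $A$ is
well-ordered in every $(\alpha,Z)$-model. In particular, $(\alpha,Z)$-models
exist.
\end{theorem}

\begin{proof}
Put $B=B_\alpha(Z)$. If $A<\alpha$, then $\WO(A)$ is an axiom of $B$.
Otherwise $B+\lnot\WO(A)$ has a model, by Proposition \ref{prop:Gentzen}.

Call an extension of models \emph{arithmetical} if it preserves all
arithmetical formulas with parameters. The axioms of $B$ are $\Pi^1_2$, so
they are preserved by unions of chains of arithmetical extensions. The usual
chain argument gives a model $\calM$ of $B+\lnot\WO(A)$ that is existentially
closed: a $\Sigma^1_1$-formula with parameters in $\calM$ holds in $\calM$ if
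it holds in some arithmetical extension satisfying $B$. We show that $\calM$
is an $(\alpha,Z)$-model.

Suppose $\calM\vDash\WO(X)$. Then $\WO(X)$ follows from $B$ and the
arithmetical diagram of $\calM$. By compactness, and by quantifying out the
other parameters, there is a $\Sigma^1_1$-formula $\sigma$, with no parameter
but $Z$, such that
\[
\calM\vDash\sigma(X)\qquad\text{and}\qquad
B\vdash\forall Y\,(\sigma(Y)\to\WO(Y)).
\]
Over $\ACA_0$ we can write $\sigma(Y)$ as
$\exists f\,\forall n\,R(Y\res n,f\res n,Z\res n)$ with $R$ bounded
\cite[V.1.4]{Simpson}. We identify an order with the characteristic function
of its strict order relation.

Let $S$ be the $Z$-recursive tree of triples $(y,u,d)$ of sequences of a
common length $n$, with $y$ binary, such that
\begin{itemize}
\item $R(y\res i,u\res i,Z\res i)$ for all $i\le n$, and
\item $y(\langle d_{i+1},d_i\rangle)=1$ whenever $i+1<n$ and
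$\langle d_{i+1},d_i\rangle<n$.
\end{itemize}
A path through $S$ gives some $Y$ satisfying $\sigma$ together with a
descending sequence in $Y$. So $B$ proves that the Kleene--Brouwer order $K$
of $S$ is a well-order, and $K<\alpha$ by Proposition \ref{prop:Gentzen}.

Now work in $\calM$, and fix a witness $f$ for $\sigma(X)$. Each finite
$X$-descending sequence $d$ gives a node
$\nu(d)=(X\res|d|,f\res|d|,d)$ of $S$. Let $e(x)$ be the $K$-least $\nu(d)$
such that $d$ ends in $x$. The map $e$ exists by arithmetical comprehension.
If $x'<_Xx$ and $e(x)=\nu(d)$, then
\[
e(x')\le_K\nu(d^\frown x')<_K\nu(d)=e(x).
\]
Thus $e$ embeds $X$ into $K$.
\end{proof}

\begin{corollary}\label{cor:closed}
If $\alpha$ is closed under a recursive predilator $D$, then every
$(\alpha,Z)$-model satisfies $\Dil(D)$. If $\alpha$ is a $\Gamma$-number, then
every $(\alpha,Z)$-model satisfies $\ATR_0$.
\end{corollary}

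\begin{proof}
If $X$ embeds into $K<\alpha$, then $D(X)$ embeds into $D(K)$, and
$\WO(D(K))$ is an axiom of $B_\alpha(Z)$. For the second assertion take
$D(X)=\varphi_{1+X}(0)$.
\end{proof}

\section{The $\Pi^1_2$-spectrum}\label{sec:pi}

\subsection{The first characterization}

\begin{theorem}\label{thm:first}
For an ordinal $\alpha>0$, the following are equivalent.
\begin{enumerate}
\item $\alpha=o^1_2(T)$ for some extension $T$ of $\ACA_0$.
\item $\alpha=o^1_2(T)$ for some finitely axiomatized extension $T$ of
$\ACA_0$.
\item $\alpha$ is an $\varepsilon$-number, and it is closed under some
recursive predilator with climax $\alpha$.
\end{enumerate}
The same holds with $\ATR_0$ and $\Gamma$-numbers in place of $\ACA_0$ and
$\varepsilon$-numbers.
\end{theorem}

\begin{proof}
Assume (1), and choose $D$ with $T\vdash\Dil(D)$ and $\Clim(D)=\alpha$.
Suppose $T\vdash\Dil(E)$ and $\beta<\alpha$. Since $T$ also proves
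$\Dil(D\circ E)$, both $E(\beta)$ and $D(E(\beta))$ are well-founded. Hence
$E(\beta)<\alpha$. Taking $E=D$ and $E(X)=\omega^{X+1}$ gives (3). If $T$
extends $\ATR_0$, we may also take $E(X)=\varphi_{1+X}(0)$.

Let $D$ witness (3), and put $T=\ACA_0+\Dil(D)$, or $T=\ATR_0+\Dil(D)$ in the
second version. Clearly $o^1_2(T)\le\alpha$. Suppose $T\vdash\Dil(E)$ and
$\beta<\alpha$, and let $Z$ code $\beta$. By Corollary \ref{cor:closed}, every
$(\alpha,Z)$-model satisfies $T$, and hence $\WO(E(\beta))$. So
$E(\beta)<\alpha$ by Theorem \ref{thm:model}. Therefore $o^1_2(T)=\alpha$.
Finally, (2) trivially implies (1).
\end{proof}

\begin{corollary}\label{cor:nec}
Every nonzero value of $o^1_2$ is certified.
\end{corollary}

\begin{proof}
Take $D$ as in Theorem \ref{thm:first}(3), and obtain $\theta$ from $D$ as in
the proof of Proposition \ref{prop:climax}. It satisfies (i) and (ii). For
$\beta<\alpha$, the order $D(\beta)$ belongs to $L_\alpha$ and has type below
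the $\varepsilon$-number $\alpha$. So (iii) follows from Lemma
\ref{lem:collapse}.
\end{proof}

\subsection{The failure of the spectrum conjecture}
The certified ordinals between two consecutive admissibles, up to a given
bound, can be counted shortly after that bound. We find an interval whose
$\Gamma$-numbers are counted only later, but still before the next admissible.

\begin{theorem}\label{thm:false}
There is a narrow $\Gamma$-number $\alpha$ such that
\begin{enumerate}
\item some $\Sigma^1_1$-sentence holds in $L_\beta$ exactly when
$\beta=\alpha$, and
\item $\alpha\ne o^1_2(T)$ for every extension $T$ of $\ACA_0$.
\end{enumerate}
In particular, Conjecture \ref{conj} is false.\footnote{By (1), it remains
false if a definition is required to single out $\alpha$ as its only model
rather than its least model.}
\end{theorem}

\begin{proof}
Put $\lambda(\mu)=\Gamma_{\mu\cdot2}\cdot3$. The functions
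$\xi\mapsto\Gamma_\xi$ and $\lambda$ have $\Sigma_1$-definitions that work in
all admissible levels, and admissible ordinals are closed under them. Let
$\kappa$ be the least infinite ordinal that is uncountable in
$L_{\lambda(\kappa)}$. There is one, since $\omega_1^L$ has this property. Put
$\delta=\Gamma_{\kappa\cdot2}$, and consider the ordinals
\[
\alpha_\eta=\Gamma_{\kappa+\eta}\qquad(\eta<\kappa).
\]
They satisfy $\kappa\le\alpha_\eta<\delta<\kappa^+=\alpha_\eta^+$.

\emph{Some $\alpha_\eta$ is not certified.} For a $\Sigma_1$-formula $\theta$,
let $h(\theta)$ be the least $\beta<\delta$ with
$L_\delta\vDash\lnot\theta(\beta)$, if there is one. Then $h$ is a partial
function on $\omega$, and $h\in L_{\delta+\omega}$. If $\theta$ certifies
$\alpha_\eta$, then $h(\theta)\le\alpha_\eta$ by (i), and
$h(\theta)\ge\alpha_\eta$ by (iii). So if every $\alpha_\eta$ were certified,
$\ran h$ would have order type at least $\kappa$. By Lemma
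\ref{lem:collapse}, its collapsing map lies in $L_{\delta\cdot3}$. Composing
it with $h$ would make $\kappa$ countable in
$L_{\delta\cdot3}=L_{\lambda(\kappa)}$, a contradiction.

\emph{The ordinal $\kappa$ is countable in $L_{\kappa^+}$.} Suppose not.
Choose a limit $\rho<\kappa^+$ such that $L_\rho$ contains $\lambda(\kappa)$
and a witness for its $\Sigma_1$-definition. The elements of $L_\rho$
definable from $\kappa$ form an elementary submodel that is countable in
$L_{\kappa^+}$. Its collapse sends $\kappa$ to an infinite
$\bar\kappa<\kappa$. It sends $\lambda(\kappa)$ to $\lambda(\bar\kappa)$, since
$\Sigma_1$-formulas persist upwards. Then $\bar\kappa$ is uncountable in
$L_{\lambda(\bar\kappa)}$, contrary to the choice of $\kappa$.

\emph{Every $\alpha_\eta$ satisfies (1).} The $<_L$-least surjection of
$\omega$ onto $\kappa$ lies in $L_{\kappa^+}$. Let $n$ be a number that it
sends to $\eta$. Consider the following assertion $\theta(x)$:
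\begin{quote}
Either no infinite $\mu\le x$ is uncountable in $L_{\lambda(\mu)}$, or the
least such $\mu$ has a $<_L$-least surjection $g\colon\omega\to\mu$, and
$x\ne\Gamma_{\mu+g(n)}$.
\end{quote}
This is uniformly $\Sigma_1$ over admissible levels. For $\beta<\kappa$ the
first alternative holds in $L_{\beta^+}$. For $\beta\ge\kappa$ it fails, and
the second holds in $L_{\beta^+}$ iff $\beta\ne\alpha_\eta$. Now apply
Proposition \ref{prop:climax}.

\emph{Every $\alpha_\eta$ is narrow.} Suppose a limit level $L_\rho$ has two
uncountable cardinals $\mu<\mu'$. Then $\mu'$ is admissible, so
$\lambda(\mu)<\mu'$ and $\kappa\le\mu$. Hence $\kappa^+\le\mu'<\rho$.

By Corollary \ref{cor:nec}, any uncertified $\alpha_\eta$ is as required.
\end{proof}

\subsection{The second characterization}
To reverse Corollary \ref{cor:nec}, we must compare an arbitrary model of
$V=L$ with a true level of $L$ inside an $(\alpha,Z)$-model. In the narrow
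case we adapt the idea of Friedman \cite{Friedman} and Martin that this
comparison is arithmetical when there are boundedly many cardinals.

Let $M$ be an $\omega$-model of $\KP+(V=L)$. A \emph{match} is an isomorphism
from some $(L_\rho,\in)$ onto a subset of $M$ that is closed downwards under
$\in^M$. Matches preserve $\Delta_0$-formulas, and so they preserve
$\Sigma_1$-formulas upwards.

\begin{lemma}\label{lem:compare}
Let $\alpha$ be an $\varepsilon$-number that is narrow or a $\Gamma$-number.
Let $\delta$ be a limit with $\omega<\delta<\alpha$, and let $Z$ compute a
code for $L_\delta$. Then the following holds in every $(\alpha,Z)$-model.

Suppose $M$ is a countable $\omega$-model of $\KP+(V=L)$, and $a$ is an
ordinal of $M$ that embeds into some $\gamma<\delta$. Then there are
$\rho\le\delta$, a match $\pi$ on $L_\rho$, and $\beta\le\gamma$ such that
$\pi(\beta)=a$, $\pi[L_\beta]=L_a^M$, and $\rho$ is either $\delta$ or
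admissible.
\end{lemma}

\begin{proof}
We work in an $(\alpha,Z)$-model. There we have $\ACA_0$, all arithmetical
truths about the code of $L_\delta$, and $\WO(\delta)$. In particular we have
$\in$-induction on $L_\delta$ for arithmetical formulas with any parameters.
All matches below have domains contained in $L_\delta$.

By $\in$-induction and extensionality, two matches agree on their common
domain. Moreover:
\begin{itemize}
\item[$(\dagger)$] If $\pi$ is a match on $L_\rho$ and $r$ is the least
ordinal of $M$ outside $\ran\pi$, then $\ran\pi=L^M_r$. If also
$\rho<\delta$, then $\pi$ extends to a match from $L_{\rho+1}$ onto
$L^M_{r+1}$.
\end{itemize}
The second sentence follows from the first: send the set defined over $L_\rho$
by $\psi$ and $\vec p$ to the set defined over $L_r^M$ by $\psi$ and
$\pi(\vec p)$. This is onto because $M$ is an $\omega$-model. The first
sentence follows by induction on the restrictions of $\pi$ to levels, using
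this extension and the agreement of matches at successors.

Call a match on $L_\rho$ \emph{terminal} if $\rho=\delta$ or $M$ has no least
ordinal outside its range. In either case $\rho$ is a limit above $\omega$. We
first show that a terminal match exists.

Suppose $\alpha$ is a $\Gamma$-number, so that we have $\ATR_0$. By recursion,
let $\pi(x)$ be the element of $M$ whose members are exactly the $\pi(y)$ for
$y\in x$, provided that these are defined and that there is such an element.
Restrict $\pi$ to the largest level contained in its domain. This is the
largest match, and it is terminal by $(\dagger)$.

Suppose instead that $k$ witnesses that $\alpha$ is narrow. Let $\pi_0$ be the
match on $L_\omega$. Assume $\pi_j$ is a nonterminal match on $L_{\rho_j}$,
where $\rho_j$ is a limit. By $(\dagger)$, its range is a set of $M$. Call a
match \emph{$j$-small} if it has the form
\[
\{(f(x),g(\pi_j(x)))\mid x\in L_{\rho_j}\}
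\]
for a function $f\in L_\delta$ on $L_{\rho_j}$ and a function $g\in M$ on
$\ran\pi_j$. These matches are indexed by pairs of numbers, so their union
$\pi_{j+1}$ exists by arithmetical comprehension. It is a match on some
$L_{\rho_{j+1}}$.

The match $\pi_j$ is $j$-small. If a match on $L_\xi$ is $j$-small, then
$\xi<\delta$ and its range is a set of $M$, so it extends to $L_{\xi+1}$ by
$(\dagger)$. The extension is again $j$-small. Indeed, let $f'$ send a tuple
$\langle\psi,\vec x\rangle\in L_{\rho_j}$ to the set defined over $L_\xi$ by
$\psi$ and $f(\vec x)$, and all other points to $\varnothing$. Define $g'$
from $g$ in the same way in $M$. It follows that $\rho_{j+1}$ is a limit above
$\rho_j$.

Suppose that none of $\pi_0,\dots,\pi_{2k}$ is terminal, and put
$\rho=\rho_{2k+1}$. If $j\le2k-2$ and $f\in L_\rho$ mapped $L_{\rho_j}$ onto
$L_{\rho_{j+2}}$, then $f$ and $\pi_{2k+1}(f)$ would witness that $\pi_{j+2}$
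is $j$-small. This is impossible, as $\rho_{j+1}<\rho_{j+2}$. So
$L_{\rho_0},L_{\rho_2},\dots,L_{\rho_{2k}}$ have $k+1$ different infinite
cardinalities in $L_\rho$, contrary to the choice of $k$. Since $k$ is
standard, this argument uses comprehension only finitely often.

Now fix a terminal match $\pi$ on $L_\rho$. We show that $\rho$ is admissible
if $\rho<\delta$. Suppose $L_\rho\vDash\forall x\in u\,\exists y\,\psi$ with
$\psi$ bounded. The image of this statement holds in $M$. Let $r$ be the least
ordinal of $M$ such that $L_r^M$ contains witnesses for all $x\in\pi(u)$.
Every ordinal of $M$ outside $\ran\pi$ has this property, and there is no
least ordinal outside $\ran\pi$. So $r=\pi(\xi)$ for some $\xi<\rho$, and
$L_\xi$ contains witnesses for all $x\in u$. Thus $L_\rho$ satisfies
$\Delta_0$-Collection.

Finally, suppose $a\notin\ran\pi$. Then $\rho$ embeds into $a$, so
$\rho\le\gamma<\delta$. As $a$ is well-ordered, $M$ has a least ordinal outside
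$\ran\pi$, a contradiction. So $a=\pi(\beta)$ for some $\beta$. We have
$\beta\le\gamma$ since $\beta$ embeds into $\gamma$, and
$\pi[L_\beta]=L^M_a$ by $(\dagger)$.
\end{proof}

\begin{theorem}\label{thm:second}
Let $\alpha$ be an $\varepsilon$-number that is narrow or a $\Gamma$-number.
Then $\alpha$ is in the $\Pi^1_2$-spectrum iff it is certified. The nonzero
values of $o^1_2$ on r.e.\ extensions of $\ATR_0$ are exactly the certified
$\Gamma$-numbers.
\end{theorem}

\begin{proof}
Let $\theta$ certify $\alpha$. By Theorem \ref{thm:first} and Corollary
\ref{cor:nec}, it suffices to find a recursive predilator with climax $\alpha$
under which $\alpha$ is closed. Let $\phi(Y)$ say that $Y$ is isomorphic to an
ordinal $a$ of a countable $\omega$-model $M$ of $\KP+(V=L)$ such that
\[
M\vDash\lnot\theta(a)\qquad\text{and}\qquad
L_a^M\vDash\text{``every ordinal satisfies $\theta$''}.
\]
By (i) and (iii), $L_{\alpha^+}$ witnesses $\phi(\alpha)$. By (ii) and Ville's
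lemma, no smaller ordinal satisfies $\phi$. So $\Clim(D_\phi)=\alpha$.

Fix $\gamma<\alpha$. For $\beta<\alpha$, let $t(\beta)$ be the least
$\xi>\beta$ with $L_\xi\vDash\theta(\beta)$. Then $t(\beta)<\alpha$ by (iii).
Let $\beta_0\le\gamma$ be least with $t(\beta_0)>\gamma$, and put
$\delta=t(\beta_0)+\omega\cdot2$. We claim:
\begin{itemize}
\item[$(*)$] Suppose $\beta\le\gamma$ and every ordinal of $L_\beta$ satisfies
$\theta$ in $L_\beta$. If $\beta<\rho\le\delta$ and $\rho$ is $\delta$ or
admissible, then $L_\rho\vDash\theta(\beta)$.
\end{itemize}
For admissible $\rho$ this follows from (ii). For $\rho=\delta$, note that
$\beta_0<\beta$ would give $t(\beta_0)\le\beta\le\gamma$. So
$\beta\le\beta_0$, and hence $t(\beta)\le t(\beta_0)<\delta$.

Let $Z$ code $L_\delta$. Then $(*)$ is an arithmetical truth about $Z$. Suppose
that $D_\phi(\gamma)$ is ill-founded in some $(\alpha,Z)$-model, and work in
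that model. By Lemma \ref{lem:Dphi}, there are $M$ and $a$ as in $\phi$ such
that $a$ embeds into $\gamma$. Take $\rho,\pi,\beta$ from Lemma
\ref{lem:compare}. Since $L_\beta\cong L_a^M$, statement $(*)$ gives
$L_\rho\vDash\theta(\beta)$. Hence $M\vDash\theta(a)$, a contradiction. By
Theorem \ref{thm:model}, $D_\phi(\gamma)<\alpha$.
\end{proof}

Every ordinal below a narrow ordinal is narrow. So Theorems \ref{thm:false}
and \ref{thm:second} give the following.

\begin{corollary}
The least counterexample to Conjecture \ref{conj} is the least
$\Sigma^1_1$-definable $\varepsilon$-number that is not certified. \qed
\end{corollary}

\subsection{The restriction in the second characterization}
For an arbitrary $\varepsilon$-number there can be a further obstruction. This
subsection is not used later.

\begin{theorem}\label{thm:sharp}
If $0^\sharp$ exists, then some certified $\varepsilon$-number is not in the
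$\Pi^1_2$-spectrum.
\end{theorem}

\begin{proof}
\emph{Step 1: the ordinal.} Let $P$ be the $\Pi^0_1$ set of
$p\in\omega^\omega$ that code a linear order $X_p$ on $\omega$ and an infinite
descending sequence in $\varepsilon_{X_p+X_p}$. Since $\ACA_0^+$ proves that
$\varepsilon_X$ is a dilator, $X_p$ has a descending sequence recursive in
$p^{(\omega^2)}$. So there is a $\Delta^1_1$ function $b\colon P\to\omega$ such
that $b(p)$ is in the ill-founded part of $X_p$.

Choose nonempty linear orders $Y_n(p)$, uniformly recursive in $p$, such that
$Y_n(p)$ is well-ordered iff $b(p)\ne n$. Then $Y(p)=\sum_nY_n(p)$ is always
ill-founded. By $\Sigma^1_1$-boundedness, there is a recursive, additively
closed $\xi>\omega$ with $Y_n(p)<\xi$ whenever $b(p)\ne n$.

Consider a structure $(\mu,<,f_i)_{i<\omega}$ with finitary functions. Call
$H\subseteq\mu$ \emph{good} if it is a set of order indiscernibles for
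quantifier-free formulas, and the following hold for all terms $\tau$ and
increasing tuples from $H$:
\begin{itemize}
\item $\tau(\vec c)<d$ whenever $\vec c<d$;
\item if $\vec c<\vec d$ and $\tau(\vec c,\vec d)<\min\vec d$, then
$\tau(\vec c,\vec d)=\tau(\vec c,\vec e)$ for all $\vec e>\vec c$.
\end{itemize}
Let $Q(\mu)$ be a $\Pi_1$-formula saying, over admissible levels, that $\mu$ is
a cardinal and a limit of admissibles, that $L_\mu$ has an uncountable
ordinal, and that every such structure on $\mu$ has a good set of type $\xi$
in $L_\mu$.

The true $\omega_1$ satisfies $Q$ in $L$. Indeed, for a structure in $L$, a
tail of the Silver indiscernibles below $\omega_1$ is good
\cite[\S9]{Kanamori}. The existence of a good set of type $\xi$ below a given
bound is the ill-foundedness of a tree, so it is absolute to $L$.

Let $\kappa$ be least with $L_{\kappa^+}\vDash Q(\kappa)$. Write $\eta(\mu)$
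for the least $\eta$ with $L_\eta\prec_{\Sigma_1}L_\mu$, and put
\[
\eta=\eta(\kappa),\qquad\alpha=\varepsilon_{\kappa+\eta}.
\]
Then $\eta$ is countable in $L_\kappa$, and $\kappa<\alpha<\kappa^+$.

Let $\theta(x)$ say that in some limit level $L_\rho$ with
$\rho\ge x\cdot\omega$, each $\mu\le x$ satisfies one of the following: $\mu$
is not a limit of admissibles; $\lnot Q(\mu)$; the $\varepsilon$-numbers
$\le x$ have order type at most $\mu+\eta(\mu)$. The last condition is computed
correctly, by Lemma \ref{lem:collapse}. For $x<\kappa$ some $\rho<x^+$ works, by
Collection. For $\kappa\le x<\alpha$ we can take $\rho=x\cdot\omega$. For
$x=\alpha$ and $\rho<\kappa^+$, all three conditions fail at $\mu=\kappa$. So
$\theta$ certifies $\alpha$.

Suppose, towards a contradiction, that $\alpha$ is closed under a recursive
predilator $D$ with climax $\alpha$. Put $E_\zeta(X)=D(\varepsilon_{X+\zeta})$.
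A \emph{reduction for $\zeta$} is a real that codes $\zeta$ and a continuous
map assigning to each $p\in P$
\begin{itemize}
\item a linear order $W_p$ on $\omega$ and an infinite descending sequence in
$E_\zeta(W_p)$, and
\item a function $n_p\colon\omega\to\omega$ such that
$\{v\mid v\le_{W_p}w\}$ is well-ordered whenever $b(p)>n_p(w)$.
\end{itemize}
Being a reduction is a $\Pi^1_1$ property.

\emph{Step 2: $L_\kappa$ contains a reduction for $\eta$.} Let $S$ be the tree
of attempts to build some $p\in P$ and an embedding of $Y(p)$ into $\kappa$. It
is well-founded, so it has a rank function in $L_{\kappa^+}$. The tree $U$ of
finite descending sequences in $E_\eta(\kappa)$ is ill-founded. For $\gamma$ up
to the rank of $S$, the sets of nodes of $U$ of rank at least $\gamma$,
allowing rank $\infty$, can be built by recursion in $L_{\kappa^+}$. All of
them contain the root. Choosing least successors of sufficient rank, we obtain
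a map $j\colon S\to U$ in $L_{\kappa^+}$ that preserves length and extension.

Fix a code for $\eta$ in $L_\kappa$. A node of $S$ or $U$ is then given by a
natural number and a finite subset of $\kappa$, so $j$ is coded by countably
many finitary functions on $\kappa$. Add constants for the natural numbers, and
take a good set $H\in L_\kappa$ of type $\xi$. Its quantifier-free type is a
real of $L_{\kappa^+}$, and hence of $L_\kappa$.

For $p\in P$, let $W_p$ be the order of the Ehrenfeucht--Mostowski model of
this type generated by $Y(p)$. Apply the functions coding $j$ to the initial
pieces of $p$ and of the inclusion $Y(p)\to W_p$. Each finite piece can be
copied into $H$, so this yields a descending sequence in $E_\eta(W_p)$. Choose
$n=n_p(w)$ so that $w$ is generated by $\sum_{i<n}Y_i(p)$. All of this is
recursive in $p$, the type of $H$, and the code for $\eta$.

If $b(p)>n$, then $I=\sum_{i\le n}Y_i(p)$ has type below $\xi$, so $I+\omega$
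embeds into $H$. Each $v\le w$ has the form $\tau(\vec c,\vec d)$ with
$\vec c$ in $I$ and $\vec d$ above $I$. By goodness, $v$ lies below $\vec d$
and does not depend on $\vec d$. Thus all $v\le w$ are generated by one
suborder of $Y(p)$ of type $I+\omega$, and so they embed into $\kappa$. This
proves Step 2.

\emph{Step 3: the contradiction.} As $\kappa$ is a limit of admissibles, the
existence of a reduction for some ordinal is $\Sigma_1$ over $L_\kappa$. Since
$L_\eta\prec_{\Sigma_1}L_\kappa$, some $\zeta<\eta$ has a reduction in
$L_\kappa$. We now use $W_p$ and $n_p$ for this reduction.

For $w,n<\omega$ and $x<\kappa$, consider the tree of attempts to build
\begin{itemize}
\item some $q\in P$ with $n_q(w)=n$,
\item an embedding into $x$ of the initial segment of $X_q$ generated by
$0,\dots,n$, and
\item a descending sequence in $\{v\mid v\le_{W_q}w\}$.
\end{itemize}
The second item forces $b(q)>n$, so the tree has no path. Its Kleene--Brouwer
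order $K(w,n,x)$ is a well-order in $L_\kappa$, and so it has type below
$\kappa$.

Let $Z$ code the reduction and a copy of $\kappa$ on $\omega$. Since
$\varepsilon_{\kappa+\kappa}>\alpha$, Theorem \ref{thm:model} gives an
$(\alpha,Z)$-model containing some $p\in P$ with $X_p=\kappa$. True
$\Pi^1_1$-statements about the reduction hold in this model, because each is
equivalent to $\WO(A)$ for a $Z$-recursive $A<\kappa$. So the model contains
$W_p$, $n_p$, and a descending sequence in $E_\zeta(W_p)$. It also contains
addition on $\kappa$ and a system of embeddings of the orders $K(w,n,x)$ into
proper initial segments of $\kappa$, since their existence is a true
$\Sigma^1_1$-statement.

Work in the model. Given $w$, let $n=n_p(w)$, and let $x$ be the least point of
$\kappa$ above the points $0,\dots,n$. Use $p$ and the identity map for the
first two items above. The last paragraph of the proof of Theorem
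\ref{thm:model} then embeds $\{v\mid v\le_{W_p}w\}$ into $K(w,n,x)$. So we have,
uniformly in $w$, embeddings $e_w$ of these segments into ordinals
$\gamma_w<\kappa$. Send $v$ to
\[
\gamma_0+\dots+\gamma_{w-1}+e_w(v),
\]
where $w$ is the least number with $v\le_{W_p}w$. This embeds $W_p$ into
$\kappa$, so $E_\zeta(\kappa)$ is ill-founded in the model. But
$\varepsilon_{\kappa+\zeta}<\alpha$ gives $E_\zeta(\kappa)<\alpha$, a
contradiction. By Theorem \ref{thm:first}, $\alpha$ is not in the spectrum.
\end{proof}

\section{The $\Sigma^1_2$-spectrum}\label{sec:sigma}

Self-closed ordinals are closed under all recursive dilators, so they are
$\varepsilon$-numbers. Admissible ordinals and their limits are self-closed.

\begin{theorem}\label{thm:sigma}\leavevmode
\begin{enumerate}
\item If $T$ is a $\Sigma^1_2$-sound extension of $\ACA_0$, then $s^1_2(T)$ is
self-closed.
\item If $T=\ACA_0+\{\lnot\Dil(D_i)\mid i\in I\}$ for recursive pseudodilators
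$D_i$, then $s^1_2(T)$ is the least self-closed ordinal greater than every
$\Clim(D_i)$.
\item An ordinal is in the $\Sigma^1_2$-spectrum iff it is self-closed and is
the strict supremum of the climaxes of a recursive sequence of recursive
pseudodilators.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $s=s^1_2(T)$, which is positive. Let $\beta<s$, and let $F$ be a
recursive predilator with $\Clim(F)\ge s$. Choose $D$ with
$T\vdash\lnot\Dil(D)$ and $\beta\le\Clim(D)$. Let $\phi(W)$ say:
\begin{quote}
$F(W)$ is ill-founded, or $W\cong Y+F(Y)$ for a linear order $Y$ such that
$D(Y)$ is ill-founded.
\end{quote}
Add to $T$ the true statement that $D$ and $F$ are predilators. This theory
proves that some well-order $Y$ makes $D(Y)$ ill-founded, and that one of $Y$
and $Y+F(Y)$ is then a well-order satisfying $\phi$. Hence
$T\vdash^{\Pi^1_2}\lnot\Dil(D_\phi)$. By Proposition \ref{prop:Jeon}(1), some
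$W<s$ satisfies $\phi$. As $\Clim(F)\ge s$, the second alternative of $\phi$
holds. Its $Y$ is a well-order of type at least $\Clim(D)$, so $F(\beta)$
embeds into $W$. Thus $F(\beta)<s$.

(2) By (1) and Proposition \ref{prop:Jeon}(1), $s^1_2(T)$ is self-closed and
greater than every $\Clim(D_i)$. Let $\sigma$ be any ordinal with these two
properties, and suppose $T\vdash\lnot\Dil(E)$. The proof uses finitely many
$D_i$. Choose a countable $\beta<\sigma$ at which all of them are ill-founded,
and let $Z$ code $\beta$. A $(\sigma,Z)$-model satisfies $\WO(\beta)$ and the
true $\Sigma^1_1$-sentences $\lnot\WO(D_i(\beta))$, so it satisfies
$\lnot\Dil(E)$. By Corollary \ref{cor:closed}, $\sigma$ is not closed under
$E$. Therefore $\Clim(E)<\sigma$, and so $s^1_2(T)\le\sigma$.

(3) Sufficiency follows from (2). For necessity, enumerate the indices $e$ for
which $T\vdash\lnot\Dil(D_e)$. Let $\phi_e(Y)$ say that $e$ is not an index of
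a predilator or that $D_e(Y)$ is ill-founded. The climax of $D_{\phi_e}$ is $0$
in the first case and $\Clim(D_e)$ otherwise. By Proposition
\ref{prop:Jeon}(1), the strict supremum of these climaxes is $s^1_2(T)$.
\end{proof}

\begin{theorem}\label{thm:nonadm}
Let $\kappa$ be the least infinite ordinal that is uncountable in
$L_{\kappa^+}$. There is a true $\Sigma^1_2$-sentence $\psi$ with
$\kappa<s^1_2(\ACA_0+\psi)<\kappa^+$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:climax} to the formula ``$x$ is countable'' to get
a recursive $D$ with climax $\kappa$. Let $\psi$ be $\lnot\Dil(D)$. By Theorem
\ref{thm:sigma}(2), it suffices to find a self-closed ordinal strictly between
$\kappa$ and $\kappa^+$.

Let $C\subseteq\kappa^+$ be the set of order types of those $E(\kappa)$ that
are well-founded, where $E$ ranges over recursive predilators. By Lemma
\ref{lem:collapse}, the relation ``$e$ is an index of a predilator $E$ with
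$E(\kappa)\cong\gamma$'' is $\Delta_1$ over $L_{\kappa^+}$. So for each
$\delta<\kappa^+$, the set $C\cap\delta$ belongs to $L_{\kappa^+}$ and is
countable there. Its order type is therefore below $\kappa$. The increasing
enumeration of $C$ is thus a $\Sigma_1$ function over $L_{\kappa^+}$ whose
domain is an ordinal $\le\kappa$. By admissibility, $\sigma=\sup C$ is below
$\kappa^+$.

The set $C$ contains $\kappa$ and is closed under successors, so
$\kappa<\sigma$. Suppose $\beta<\sigma$ and $\Clim(F)\ge\sigma$. Choose a
recursive $E$ with $\beta\le E(\kappa)<\sigma$. Then $(F\circ E)(\kappa)$ is
well-founded, so its type is in $C$. Hence $F(\beta)<\sigma$, and $\sigma$ is
self-closed.
\end{proof}

\section{Reflection rank}\label{sec:rank}

\subsection{Case $\Sigma^1_2$}
We count down from the least proof of a false statement. This device goes back
to the descending consistency sequences of Friedman, Smory\'nski and Solovay;
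see also \cite{PW21}. It applies here because finite iterations of
$\Sigma^1_2$-reflection over $\ACA_0$ do not raise $s^1_2$.

\begin{theorem}\label{thm:ill}
There are true sentences $\phi_n$ such that, for all $n$,
\[
\ACA_0+\phi_n\vdash^{\Pi^1_2}\RFN{\Sigma^1_2}(\ACA_0+\phi_{n+1}).
\]
So $\prec^{\Pi^1_2}_{\Sigma^1_2}$ is ill-founded on the $\Sigma^1_2$-sound
r.e.\ extensions of $\ACA_0$.
\end{theorem}

\begin{proof}
Write $\Diamond\phi$ for $\RFN{\Sigma^1_2}(\ACA_0+\phi)$. By the diagonal
lemma, choose $R$ such that $\ACA_0$ proves $R(0)$ and
$\forall k\,(R(k+1)\leftrightarrow\Diamond R(\dot k))$. Let $\chi$ be
$\forall k\,R(k)$. An $\omega$-model of $\ACA_0+\phi$ satisfies
$\Diamond\phi$. So by induction every $\omega$-model of $\ACA_0$ satisfies
$\chi$.

In particular $\chi$ is true. It also holds in a $\beta$-model all of whose
well-orders have recursive type; such a model exists by
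\cite[\S VII.2]{Simpson}. Hence $s^1_2(\ACA_0+\chi)\le\omega_1^\CK$, and
$\omega_1^\CK=s^1_2(\ACA_0)$ by \cite{AP}. By Proposition \ref{prop:Jeon}(1),
each $\Sigma^1_2$-theorem of $\ACA_0+\chi$ follows from $\ACA_0$ and a true
$\Pi^1_2$-sentence.

Let $\Bad(p)$ be the $\Pi^1_2$-formula saying that $p$ is a proof in
$\ACA_0+\chi$ of a false $\Sigma^1_2$-sentence. Then $\Diamond\chi$ is
equivalent to $\forall p\,\lnot\Bad(p)$. By the previous paragraph,
$\ACA_0\vdash^{\Pi^1_2}\forall p\le n\,\lnot\Bad(p)$ for each $n$. Put
\[
\phi_n\ \equiv\ \Diamond\chi\ \lor\
\exists p\,\bigl(\Bad(p)\land R(\max(p-n,0))\bigr).
\]
Then $\ACA_0+\chi\vdash\phi_n$, so each $\phi_n$ is true.

Reason in $\ACA_0+\phi_n+\forall p\le n\,\lnot\Bad(p)$. If $\Diamond\chi$
holds, so does $\Diamond\phi_{n+1}$. Otherwise some $p>n$ satisfies $\Bad(p)$
and $R(p-n)$. The latter says $\Diamond R(p-n-1)$. By Proposition
\ref{prop:Jeon}(2), we get $\Diamond(\Bad(p)\land R(p-n-1))$, and again
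$\Diamond\phi_{n+1}$.
\end{proof}

\subsection{Case $\Pi^1_2$}
We construct a theory whose dilator exceeds that of $\ACA_0$ at $\delta^1_2$,
but not at a somewhat larger ordinal. Put $\exp_0(X)=X$ and
$\exp_{n+1}(X)=\omega^{\exp_n(X)}$.

\begin{lemma}[$\ACA_0$]\label{lem:cancel}
Let $Y$ be a linear order and $W$ a well-order. If $\omega^Y$ embeds into
$\omega^W$, then $Y$ embeds into $W$.
\end{lemma}

\begin{proof}
For $u<v$ in $\omega^W$, let $d(u,v)$ be the largest exponent whose
coefficients in $u$ and $v$ differ. Given an embedding $f$, put
\[
g(y)=\min\{d(f(u),f(u+\omega^y))\mid u\in\omega^Y\}.
\]
Let $y<y'$, and let $u$ attain the minimum $w=g(y')$. The points
$u_i=u+\omega^y\cdot i$ lie in the interval $[u,u+\omega^{y'}]$. So the
$f(u_i)$ agree above the exponent $w$, and their coefficients at $w$ are
nondecreasing and bounded. Two consecutive coefficients are equal, and then
$g(y)\le d(f(u_i),f(u_{i+1}))<w$.
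\end{proof}

\begin{theorem}\label{thm:rank}
There is a true, finitely axiomatized extension $T$ of $\ACA_0$ whose
$\prec^{\Sigma^1_2}_{\Pi^1_2}$-rank is $0$, although
$|T|_{\Pi^1_2}(\delta^1_2)>|\ACA_0|_{\Pi^1_2}(\delta^1_2)$.
\end{theorem}

\begin{proof}
Let $T$ be $\ACA_0$ with the following true $\Pi^1_2$-sentence:
\begin{quote}
If $M$ is a countable $\omega$-model of $\KP+(V=L)$ with cofinally many
pointwise definable levels, and the ordinals of $M$ form a well-order $Y$,
then $\varepsilon_{Y+1}$ is a well-order.
\end{quote}
Write this sentence as $\Dil(E)$, and put $\sigma=\delta^1_2$. Recall that
$L_\sigma\prec_{\Sigma_1}L$, and that each element of $L_\sigma$ is
$\Sigma_1$-definable without parameters \cite{Barwise}. The least limit level
satisfying a sentence is pointwise definable, so $L_\sigma$ is a model $M$ of
the above kind.

\emph{The value at $\sigma$.} Let $Z$ code $L_\sigma$. If
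$\varepsilon_{\sigma+1}$ were closed under $E$, every
$(\varepsilon_{\sigma+1},Z)$-model would satisfy $T$, and hence
$\WO(\varepsilon_{\sigma+1})$. This contradicts Theorem \ref{thm:model}. So
$E(\exp_n(\sigma+1))\ge\varepsilon_{\sigma+1}$ for some $n$, and therefore
$|T|_{\Pi^1_2}(\sigma)>\varepsilon_{\sigma+1}$. On the other hand,
$|\ACA_0|_{\Pi^1_2}(\sigma)\le\varepsilon_{\sigma+1}$ by Proposition
\ref{prop:Gentzen}.

\emph{Short models of $T$.} Now put $\lambda=\Gamma_{\sigma+1}$ and
$\alpha=\varepsilon_{\lambda+1}$, and let $Z$ code $L_\lambda$. We show that
every $(\alpha,Z)$-model satisfies $T$.

Let $\psi(X)$ say that $X$ is isomorphic to an ordinal $a$ of a countable
$\omega$-model $M$ of $\KP+(V=L)$, where $L^M_a$ is pointwise definable but not
elementarily equivalent to any pointwise definable $L_\rho$ with
$\rho<\lambda$. This is $\Sigma^1_1$ in $Z$. For $\gamma<\lambda$, Lemma
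\ref{lem:compare} with $\delta=\gamma+\omega\cdot2$ shows that
$D_\psi(\gamma)$ is well-ordered in every $(\lambda,Z)$-model. Hence
$D_\psi(\gamma)<\lambda$, and so
\begin{equation}\label{eq:sum}
\textstyle\sum_{\gamma<\lambda}D_\psi(\gamma)\le\lambda^2<\alpha.
\end{equation}

Take an $(\alpha,Z)$-model, and in it $M$ and $Y$ as in the axiom of $T$. Then
$Y$ embeds into a $Z$-recursive $K<\alpha$. For some standard $n$, the
existence of an embedding of $K$ into $\exp_n(\lambda+1)$ is a true
$\Sigma^1_1$-statement. Now work in the model, and let $a$ be an ordinal of
$M$. Ordinal exponentiation in $M$ embeds $\exp_n(a+2)$ into $Y$. By $n$
applications of Lemma \ref{lem:cancel}, $a+2$ embeds into $\lambda+1$. So $a$
embeds into some $\gamma<\lambda$.

The sum in \eqref{eq:sum} is well-ordered in the model, so $\psi(a)$ fails.
Thus each pointwise definable level of $M$ has the same theory as a pointwise
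definable level below $\lambda$. Pairing the elements with the same definition
gives a match. The union of these matches exists by arithmetical
comprehension, and it maps some $L_\rho$ with $\rho\le\lambda$ onto $M$. Then
$\rho$ is admissible, so $\rho\le\sigma$, since $\lambda<\sigma^+$. Hence
$\varepsilon_{Y+1}$ embeds into the well-order $\varepsilon_{\sigma+1}$, as
required.

\emph{The rank.} A true $\Sigma^1_2$-sentence is equivalent to $\lnot\Dil(D)$
with $\Clim(D)<\sigma$, so it too holds in every $(\alpha,Z)$-model. Suppose
$T$ had positive rank. Then these models would satisfy
$\RFN{\Pi^1_2}(\ACA_0)$, and hence the statement that every $\exp_n$ is a
dilator. So $\sum_n\exp_n(\lambda+1)$ would be well-ordered in all of them. Its
type is $\alpha$, which contradicts Theorem \ref{thm:model}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The two spectra are governed by the same closure property. A value of $o^1_2$
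is closed under \emph{some} recursive predilator that first becomes
ill-founded there. A value of $s^1_2$ is closed under \emph{every} recursive
predilator that is well-founded below it. In both cases our counterexample to
the expected description comes from a level of $L$ with an uncountable
ordinal. This agrees with the result of \cite{APC} that a refutation of
Conjecture \ref{conj} must go beyond second-order arithmetic.

Theorem \ref{thm:first} applies to every ordinal. Its translation into
definability in $L$ is complete over $\ATR_0$, but not over $\ACA_0$.

\begin{question}
Is there a description in terms of $L$ of the members of the
$\Pi^1_2$-spectrum that are neither narrow nor $\Gamma$-numbers? Can Theorem
\ref{thm:sharp} be proved in $\mathsf{ZFC}$ alone?
\end{question}

Theorem \ref{thm:rank} shows that the value of the proof-theoretic dilator at
$\delta^1_2$ does not order theories as the reflection rank does. It leaves
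open whether its values on a final segment suffice.

\begin{question}
Suppose $S$ and $T$ are $\Pi^1_2$-sound r.e.\ extensions of $\ACA_0$, and
$|S|_{\Pi^1_2}(\beta)=|T|_{\Pi^1_2}(\beta)$ for all $\beta\ge\delta^1_2$. Must
$S$ and $T$ have the same $\prec^{\Sigma^1_2}_{\Pi^1_2}$-rank?
\end{question}

\end{document}
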